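\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}

\title{Toroidal Birational Maps and\\ a Wall-Crossing to the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

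Our aim is to give a short proof of the main theorem of Kawamata's paper
\cite{K}, which is Theorem~4.2 there and Theorem~\ref{main} below.
It concerns toroidal pairs $(X,B)$ and $(Y,C)$ related by a change of
coefficients, a divisorial contraction, a flip, or the inverse of a divisorial
contraction. The associated stacks are joined by their normalized fiber product,
$\cX \xleftarrow{\mu} \cW \xrightarrow{\nu} \cY$. The theorem says that
$F=\mu_*\nu^*$ is fully faithful if $K_X+B \ge K_Y+C$ on a common model, and
is an equivalence if equality holds.

The earlier proofs test $F$ on generators. In \cite{K} the four operations are
treated one by one. The images of invertible sheaves are computed, their Ext
groups are compared by rounding estimates and a vanishing theorem, and the
sheaves in a suitable range are shown to span. The precursor \cite{Francia},
which extends the theorem of Bondal and Orlov \cite{BO} to weighted flips
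without boundary, applies $F$ and its adjoints to a spanning class.
Coates, Iritani, Jiang and Segal \cite{CIJS} treat the crepant toric case by
identifying $F$ with an equivalence given by the window theorems of
\cite{HL} and \cite{BFK}. Fang, Liu, Treumann and Zaslow \cite{FLTZ} treat the
equivariant toric cases other than flips by means of constructible sheaves.

We use no generators, windows or vanishing theorems. Let $G$ be the left adjoint
of $F$. The kernel of $GF$ is the direct image of an invertible sheaf on the
derived fiber product $\cW\times_{\cX}\cW$. We observe that
{\em this fiber product is one of the two quotients of a $\Gm$-action, and the
other quotient is the diagonal of $\cY$}. A count of degrees in a polynomial
ring shows that the two quotients give the same direct image, so that
$GF\cong\id$. This one count covers all four operations, and it is the only
place where the inequality of log canonical divisors is needed.

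The observation appears to be new, but the tools are known. The weighted models
are those of \cite{Francia}, and our presentation of $\cW$ occurs in \cite{CIJS}
and \cite{BDF}. Convolutions of kernels were computed by Pareschi
\cite[Example~4.1]{Pareschi} for the unweighted standard flip, and by Ballard,
Diemer and Favero \cite{BDF} to construct windows from an idempotent kernel.
Comparing two quotients through the weights of local cohomology is the most
elementary case of the method of \cite{Teleman}.

In \S 2, we collect some formal properties of $F$.
In \S 3, we carry out the computation (Proposition~\ref{core}).
In \S 4, we deduce the theorem by passing to toric charts.
We also make explicit a condition on these charts which is tacit in \cite{K}.
It is automatic when the toroidal boundary has no self-intersection
(Lemma~\ref{fans}), and the statement is false without it
(Remark~\ref{example}).

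\section{Pull-push functors}

We work over $\mathbb{C}$. Except for the stack $\cV$ in \S 3, all stacks are
separated Deligne-Mumford stacks of finite type. All functors are derived.
We write $D(\cX)=D^b(\text{Coh}(\cX))$, and $A^{\vee}$ for the dual of a perfect
complex $A$.

\begin{Defn}
A {\em roof} is a pair of proper morphisms
$\cX \xleftarrow{\mu} \cW \xrightarrow{\nu} \cY$ with $\cX$ and $\cY$ smooth.
It defines functors
\[
F=\mu_*\nu^*: D(\cY)\to D(\cX), \qquad F^t=\nu_*\mu^*: D(\cX)\to D(\cY).
\]
A {\em chart} of the roof is a second roof $\cX'\leftarrow\cW'\to\cY'$ which maps
to it by affine \'etale morphisms, so that both squares are cartesian.
\end{Defn}

Part (2) of the next lemma is a case of \cite[Lemma~A1.1.1]{Johnstone}, and
part (3) is in the spirit of \cite{BS}.

\begin{Lem}\label{formal}
(1) The functor $G(A)=(F^t(A^{\vee}))^{\vee}$ is left adjoint to $F$.
If $F$ and $F^t$ are both fully faithful, then $F$ is an equivalence.

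(2) If $GF\cong\id$, then $F$ is fully faithful.

(3) If $F$ is fully faithful, then so is the functor of any chart.
Conversely, $F$ is fully faithful if $\cY$ is covered by charts whose functors are.
\end{Lem}

\begin{proof}
(1) The projection formula gives
\[
\Hom(A,FA')=H^0(\cW,\mu^*A^{\vee}\otimes\nu^*A')
=H^0(\cY,F^t(A^{\vee})\otimes A')=\Hom(GA,A').
\]
If $F^t$ is fully faithful, then so is $G$, and two fully faithful adjoint
functors are quasi-inverse.

(2) We have to show that the counit $\epsilon_A:GFA\to A$ is invertible.
Let $c$ be the morphism from $A$ to the cone of $\epsilon_A$.
Since $F\epsilon_A$ has a section, $Fc=0$. The assumption makes $F$ faithful, so
$c=0$. Thus $\epsilon_A$ is surjective on cohomology sheaves, and a surjection
between isomorphic coherent sheaves is bijective.

(3) The counit is dual to the composite
$A^{\vee}\to\nu_*\nu^*A^{\vee}\to\nu_*\mu^*(FA)^{\vee}$, whose second arrow comes
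from $\mu^*\mu_*\to\id$. By flat base change it commutes with restriction to
charts. This proves the second assertion.

For the first, it suffices to show that a coherent sheaf $A$ on a chart
$\pi:\cY'\to\cY$ is a direct summand of the pull-back of a coherent sheaf.
The diagonal of $\cY'\times_{\cY}\cY'$ is open and closed, so $A$ is a summand of
$\pi^*\pi_*A$. It is therefore contained in, and a summand of, $\pi^*A_0$ for a
sufficiently large coherent subsheaf $A_0\subset\pi_*A$.
\end{proof}

Besides base change and the projection formula, we need Grothendieck duality
\cite{Nironi} in the following form. If $\cW$ is smooth of the same dimension as
$\cY$ and $\omega_{\nu}=\omega_{\cW}\otimes\nu^*\omega_{\cY}^{-1}$, then
$(\nu_*A)^{\vee}\cong\nu_*(A^{\vee}\otimes\omega_{\nu})$ functorially in
$A\in D(\cW)$. Hence
\begin{equation}\label{duality}
G\cong\nu_*(\mu^*(-)\otimes\omega_{\nu}).
\end{equation}
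We use this only when $\nu$ is a weighted blow-up, for which see also
\cite[\S 1]{Li}.

\section{Standard case}

\begin{Defn}\label{standard}
Let $a_1,\dots,a_p,b_1,\dots,b_q$ be positive integers with greatest common
divisor $1$, where $p,q\ge1$. Put $a=\sum a_i$ and $b=\sum b_j$.
Let $\Gm$ act on $\mathbb{A}^{p+q}$ with $\deg x_i=a_i$ and $\deg y_j=-b_j$, and put
\[
\cX=[\{x\ne0\}/\Gm],\qquad \cY=[\{y\ne0\}/\Gm].
\]
These stacks are smooth, and proper over $Z=\Spec\mathbb{C}[x,y]^{\Gm}$. Let
\begin{gather*}
\cW=[\{(x,y,t)\in\mathbb{A}^{p+q+1} : x\ne0,\ y\ne0\}/\Gm^2],\\
\deg x_i=(a_i,0),\qquad \deg y_j=(0,-b_j),\qquad \deg t=(-1,1).
\end{gather*}
Write $t^{\mathbf a}x=(t^{a_i}x_i)_i$ and $t^{\mathbf b}y=(t^{b_j}y_j)_j$. The maps
\[
\mu(x,y,t)=(x,t^{\mathbf b}y),\qquad \nu(x,y,t)=(t^{\mathbf a}x,y)
\]
are equivariant for the first and second projections $\Gm^2\to\Gm$, respectively.
They define the {\em standard roof} $\cX\leftarrow\cW\to\cY$; properness follows
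from Lemma~\ref{normal} below.
\end{Defn}

On a quotient by a torus, $\cO(d)$ denotes the invertible sheaf whose sections
are the functions of multidegree $d$. Let $E=\{t=0\}\subset\cW$.
The canonical divisor of each of our three stacks is minus the sum of its
coordinate divisors, so
\begin{equation}\label{canonical}
\mu^*K_{\cX}-\nu^*K_{\cY}=(a-b)E,\qquad
\omega_{\nu}=\cO((a-1)E)=\cO(1-a,a-1).
\end{equation}

\begin{Prop}\label{core}
If $a\ge b$, then the functor $F$ of the standard roof is fully faithful.
The same holds for the product of this roof with a smooth stack $\cT$.
\end{Prop}

\begin{proof}
We prove that $GF\cong\id$, which suffices by Lemma~\ref{formal}~(2).
The factor $\cT$ is carried along unchanged, and we omit it.

Take a second copy $y',t'$ of the variables $y,t$, and drop the condition on $x$:
\begin{gather*}
\cV=[\{(x,y,t,y',t') : y\ne0,\ y'\ne0\}/\Gm^3],\\[4pt]
\begin{array}{c|ccccc}
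 & x_i & y_j & t & y'_j & t'\\ \hline
\text{first degree} & a_i & 0 & -1 & 0 & -1\\
\text{second degree} & 0 & -b_j & 1 & 0 & 0\\
\text{third degree} & 0 & 0 & 0 & -b_j & 1
\end{array}
\end{gather*}
The projection of $\Gm^3$ to its last two factors gives a morphism
\[
\rho:\cV\to\cY\times\cY,\qquad
(x,y,t,y',t')\mapsto\bigl((t^{\mathbf a}x,y),\,({t'}^{\mathbf a}x,y')\bigr).
\]
Let $\cK$ be the tensor product of $\cO(1-a,0,a-1)$ with the Koszul complex of
\begin{equation}\label{equations}
t^{b_j}y_j-{t'}^{b_j}y'_j \qquad (1\le j\le q).
\end{equation}
We compare the direct images of $\cK$ from the two open substacks
\[
\cV_1=\{x\ne0\},\qquad \cV_2=\{(t,t')\ne(0,0)\}.
\]

\vskip 1pc

(1) {\em The object $\rho_*(\cK|_{\cV_1})$ is a kernel of $GF$.}

Both $\cX$ and $\cW$ are smooth over the weighted projective stack $\cP$ with
coordinates $x$. We have $\cV_1=\cW\times_{\cP}\cW$, on which
$\rho=(\nu p_1,\nu p_2)$. The graph of $\mu$ in $\cX\times_{\cP}\cW$ is cut out by
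the regular sequence $y_j-{t'}^{b_j}y'_j$, and the pull-back of this sequence by
$\mu\times\id$ is (\ref{equations}). The projection formula and flat base change
for $\mu\times\id$ therefore give
\[
p_{2*}(p_1^*A\otimes\cK|_{\cV_1})\cong\mu^*\mu_*A\otimes\omega_{\nu}
\]
functorially in $A\in D(\cW)$. Now compose with $\nu^*$ and $\nu_*$, and use
(\ref{duality}).

\vskip 1pc

(2) {\em The object $\rho_*(\cK|_{\cV_2})$ is a kernel of the identity.}

Since $y\ne0$ and $y'\ne0$, at a common zero of (\ref{equations}) we have $t=0$ if
and only if $t'=0$. Thus $\cK|_{\cV_2}$ is supported in $\{tt'\ne0\}$. There we use
the group to set $t=t'=1$. This leaves the diagonal subgroup $\Gm\subset\Gm^3$, on
which the character $(1-a,0,a-1)$ is trivial. The sequence (\ref{equations})
becomes $y_j-y'_j$, so $\cK$ resolves the structure sheaf of $\{y=y'\}$. This
substack is $\cY$, and $\rho$ restricts to its diagonal morphism.

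\vskip 1pc

(3) {\em The restriction maps $\rho_*\cK\to\rho_*(\cK|_{\cV_k})$, $k=1,2$, are
isomorphisms.}

The functions (\ref{equations}) have degrees $(-b_j,0,0)$. Hence the terms of $\cK$
are sums of sheaves $\cO(d,0,a-1)$ with $1-a\le d\le 1-a+b$. Since $a\ge b$, we have
\begin{equation}\label{range}
-a<d<2.
\end{equation}
It suffices to prove the assertion for each of these sheaves.

Over the affine open subset $\{y_jy'_l\ne0\}$ of the atlas of $\cY\times\cY$,
the stack $\cV$ is $[\Spec\Lambda[x,t,t']/\Gm]$. Here
$\Lambda=\mathbb{C}[y,y',(y_jy'_l)^{-1}]$ has degree $0$, $\deg x_i=a_i$, and
$\deg t=\deg t'=-1$. The cones of the two restriction maps are, up to shift, the
parts of degree $d$ of the local cohomology of $\Lambda[x,t,t']$ along $x=0$ and along
$t=t'=0$. These local cohomology modules are
\[
\frac1{x_1\cdots x_p}\Lambda[x_1^{-1},\dots,x_p^{-1},t,t']
\qquad\text{and}\qquad
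\frac1{tt'}\Lambda[x_1,\dots,x_p,t^{-1},{t'}^{-1}].
\]
The first lies in degrees $\le-a$ and the second in degrees $\ge2$.
By (\ref{range}), both vanish in degree $d$.
\end{proof}

\begin{Lem}\label{normal}
In Definition~\ref{standard}, the stack $\cX\times_Z\cY$ is irreducible and its
normalization is $\cW$.
\end{Lem}

\begin{proof}
The fiber product is the quotient by $\Gm^2$ of the scheme of pairs
$((x,\bar y),(\bar x,y))$, with $x\ne0$ and $y\ne0$, whose two members have the same
image in $Z$. The morphism $(\mu,\nu)$ is induced by the equivariant map
$\bar x=t^{\mathbf a}x$, $\bar y=t^{\mathbf b}y$, whose source is smooth and
irreducible. This map is finite because $t^{a_i}=\bar x_i/x_i$ where $x_i\ne0$.
It is birational onto its image because the weights have no common divisor.

To see that it is surjective, note that
$x_i^{b_j}\bar y_j^{a_i}=\bar x_i^{b_j}y_j^{a_i}$ for all $i,j$. Thus $\bar x=0$ if and
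only if $\bar y=0$, and in that case we take $t=0$. Otherwise the $\Gm$-orbits of
$(x,\bar y)$ and $(\bar x,y)$ are closed in $\mathbb{A}^{p+q}$. Having the same image
in $Z$, they coincide, and this gives a value $t\ne0$.
\end{proof}

\section{Toroidal case}

We use the terminology of \cite[Definitions~2.1 and~4.1]{K}.

\begin{Defn}
A toroidal variety is {\em quasi-smooth} if its singularities are quotient
singularities. Let $X$ be such a variety and $B=\sum(1-1/r_i)D_i$, where the $D_i$
are the components of the toroidal boundary and the $r_i$ are positive integers.
We call $(X,B)$ a {\em standard pair}. Its {\em associated stack} $\cX$ is the smooth
stack with coarse space $X$ and trivial generic stabilizer which is ramified to
order $r_i$ along $D_i$ and along no other divisor. Thus $K_{\cX}$ is the pull-back
of $K_X+B$.

A {\em divisorial contraction} is a projective birational toroidal morphism whose
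exceptional locus is a prime divisor. A {\em flip} $X\to Z\leftarrow Y$ consists of
two small projective birational toroidal morphisms of relative Picard number $1$
for which $X\dashrightarrow Y$ is not an isomorphism.
\end{Defn}

We recall the local description of proper birational toroidal morphisms
(\cite[Chapter~II]{KKMS}; see also \cite[\S\S 1.2, 1.5 and 2]{AW}).
Let $X\to Z\leftarrow Y$ be two such morphisms, where $(X,B)$ and $(Y,C)$ are
standard pairs. Every closed point $z\in Z$ has an affine \'etale neighborhood $S$
with an \'etale morphism $S\to U_{\sigma}\times T$ sending $z$ into the closed orbit.
Here $T$ is a torus, and $U_{\sigma}$ is the affine toric variety of a cone $\sigma$
of full dimension in a lattice $N$. Over $S$, the two pairs are the pull-backs of
toric pairs given by simplicial subdivisions $\Sigma_X$ and $\Sigma_Y$ of $\sigma$.

For a divisorial contraction or a flip, the conditions ``prime divisor'' and
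``Picard number $1$'' have the following local form:

\vskip .5pc

(*) At every $z$, the fans $\Sigma_X$ and $\Sigma_Y$ together have at most
$\dim\sigma+1$ rays.

\vskip .5pc

\noindent
This holds automatically if the boundary of $Z$ has no self-intersection, that is,
if its components are normal (Lemma~\ref{fans}). When there are
self-intersections, we regard (*) as part of the definition. The proof in \cite{K}
starts from exactly these local models.

\begin{Thm}[Kawamata]\label{main}
Let $(X,B)$ and $(Y,C)$ be standard pairs with associated stacks $\cX$ and $\cY$.
Suppose that we are in one of the following situations.

(1) $X=Y=Z$ and $K_X+B\ge K_Y+C$.

(2) $f:X\to Y=Z$ is a divisorial contraction, $C=f_*B$, and
$K_X+B\ge f^*(K_Y+C)$.

(3) $X\to Z\leftarrow Y$ is a flip, $C$ is the strict transform of $B$, and
$K_X+B\ge K_Y+C$ after pull-back to a common toroidal resolution.

(4) $f:Y\to X=Z$ is a divisorial contraction, $B=f_*C$, and
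$f^*(K_X+B)\ge K_Y+C$.

Let $\cW$ be the normalization of $\cX\times_Z\cY$, with projections $\mu$ and $\nu$.
Then
\[
F=\mu_*\nu^*:D^b(\text{\rm Coh}(\cY))\to D^b(\text{\rm Coh}(\cX))
\]
is fully faithful. It is an equivalence if the inequality is an equality.
\end{Thm}

\begin{proof}
When equality holds, the hypothesis remains valid after exchanging $X$ and $Y$,
with (2) and (4) trading places. By Lemma~\ref{formal}~(1), it is therefore enough
to prove full faithfulness. We reduce this to Proposition~\ref{core}.

Associated stacks and normalizations commute with \'etale base change.
Applying Lemma~\ref{formal}~(3) to $S\to Z$ and to $S\to U_{\sigma}\times T$, we may
replace our roof by its toric model over $Z=U_{\sigma}\times T$. The inequality
persists, because every toric divisor on a common model meets the fiber over the
image of $z$.

If a ray has primitive generator $v$ and its divisor has coefficient $1-1/r$, we
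call $rv$ its {\em marked vector}. Then $\cX$ and $\cY$ are the products with $T$ of
the toric stacks of the marked fans (\cite{BCS}, \cite[\S 2]{FLTZ}).
Let $N'\subset N$ be the sublattice generated by the marked vectors of both fans.
Let $Z',\cX',\cY',\cW'$ be defined in the same way from $N'$ and the same marked
vectors. We first identify this new roof.

\vskip 1pc

In case (1), the marked vectors are $r_iv_i$ for $X$ and $s_iv_i$ for $Y$, with
$r_i\ge s_i$. Put $g_i=\gcd(r_i,s_i)$. The vectors $g_iv_i$ form a basis of $N'$.
Hence the new roof is the product of $T$ and the standard roofs with $p=q=1$ and
$(a,b)=(r_i/g_i,s_i/g_i)$. By base change, its functor is the composite of the
functors which change one factor at a time. Each of them is fully faithful by
Proposition~\ref{core}.

In cases (2)--(4), a common ray of the two fans has the same marked vector in both.
Let $n=\dim\sigma$. If there are only $n$ rays, we are in case (1). Otherwise there are
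$n+1$ by (*), and their marked vectors satisfy a primitive relation
\[
a_1u_1+\dots+a_pu_p=b_1w_1+\dots+b_qw_q,\qquad a_i,b_j>0,
\]
unique up to exchanging its sides. We have $p,q\ge1$ since $\sigma$ is strictly convex.
There are exactly two simplicial subdivisions of $\sigma$ with no other rays. The
maximal cones of the first omit one of the $u_i$, and those of the second omit one of
the $w_j$ (see \cite[\S 15.3]{CLS}). We have $\Sigma_X\ne\Sigma_Y$: this is clear in
cases (2) and (4), and is Lemma~\ref{fans}~(2) in case (3). So we may assume that
$\Sigma_X$ is the first subdivision and $\Sigma_Y$ the second. Since
\[
N'=\bigl(\mathbb{Z}^{p+q}/\mathbb{Z}(a_1,\dots,a_p,-b_1,\dots,-b_q)\bigr)
\oplus\mathbb{Z}^{n+1-p-q},
\]
the new roof is the product of a standard roof with $\mathbb{A}^{n+1-p-q}\times T$.
By (\ref{canonical}), the inequality of log canonical divisors says that $a\ge b$,
so Proposition~\ref{core} applies again.

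\vskip 1pc

In both descriptions $\cW'$ is identified by Lemma~\ref{normal}, which also shows that
$\cX'\times_{Z'}\cY'$ is irreducible. It remains to return from $N'$ to $N$.
The finite group $H=N/N'$ acts faithfully on $Z'$, and we have $Z=Z'/H$,
$\cX=[\cX'/H]$ and $\cY=[\cY'/H]$. The irreducible components of $\cX'\times_Z\cY'$ are
thus the translates of $\cX'\times_{Z'}\cY'$. The group $H\times H$ permutes them
transitively, and the stabilizer is the diagonal subgroup. Hence $\cW=[\cW'/H]$.
The new roof is therefore a chart which covers the old one, and
Lemma~\ref{formal}~(3) completes the proof.
\end{proof}

\begin{Lem}\label{fans}
(1) In cases (2)--(4), if the boundary of $Z$ has no self-intersection, then
{\rm (*)} holds.

(2) In case (3), if $\sigma$ is not simplicial, then $\Sigma_X\ne\Sigma_Y$.
\end{Lem}

\begin{proof}
(1) By symmetry we may leave out case (4). Distinct branches of the boundary at $z$
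lie on distinct components. So the divisor of a character $m\in\Hom(N,\mathbb{Z})$
descends to a Cartier divisor on a Zariski neighborhood of $z$. Its pull-back to $X$
has multiplicity $\langle m,v\rangle$ along the prime divisor $D_v$ given by a ray of
$\Sigma_X$ with primitive generator $v$. Hence distinct rays give distinct divisors
on $X$.

In case (2), $\sigma$ is simplicial and each additional ray gives an exceptional
divisor, so there is at most one. In case (3), the two fans have the same rays.
A $\mathbb{Q}$-divisor $\sum c_vD_v$ is numerically trivial on the fiber over $z$ only
if $v\mapsto c_v$ is the restriction of a linear function. Thus the number of rays is
at most $\dim\sigma$ plus the relative Picard number, which is $1$.

(2) Suppose that $\Sigma_X=\Sigma_Y$. Then $X$ and $Y$ agree over $S$, and the fiber
over $z$ contains a curve. Take a divisor on $X$ which is ample over $Z$. Its strict
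transform on $Y$ is $\mathbb{Q}$-Cartier and positive on this curve. It is then ample
over $Z$, because the relative Picard number is $1$. So $X$ and $Y$ are the Proj of the
same $\cO_Z$-algebra, contrary to the definition of a flip.
\end{proof}

\begin{Rem}\label{example}
When the boundary has self-intersections, (*) cannot be omitted.
Let $Y_0=\mathbb{C}^2/\mathbb{Z}_5(1,4)$, and let $X_0\to Y_0$ be the crepant toric
morphism which extracts the rays $\frac15(2,3)$ and $\frac15(3,2)$. Let $X$ and $Y$ be
the quotients of $X_0\times\mathbb{C}^*$ and $Y_0\times\mathbb{C}^*$ by the free
involution $(x,y,s)\mapsto(y,x,-s)$, and put $B=C=0$. The involution exchanges the two
exceptional divisors. So $X\to Y$ is a crepant projective toroidal morphism whose
exceptional locus is a prime divisor.

The two exceptional curves of $X_0$ meet at a smooth point with coordinates $x^3/y^2$
and $y^3/x^2$. The integral closure of $\mathbb{C}[x^3/y^2,y^3/x^2]$ in
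$\mathbb{C}(x,y)$ is a free module with basis $1,x,y,x^2/y,y^2/x$. For a corresponding
point $P\in X$, the object $F^t(\cO_P)$ is therefore given by the equivariant
$\mathbb{C}[x,y]$-module
\[
\mathbb{C}[x,y]/(x,y)^2\ \oplus\ \mathbb{C}\cdot x^2/y\ \oplus\ \mathbb{C}\cdot y^2/x.
\]
It is decomposable, so $F^t$ is not an equivalence. By Lemma~\ref{formal}~(1), neither
is $F$.
\end{Rem}

\end{document}
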